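\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\RTM}{\mathrm{RTM}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\RFA}{\mathrm{RFA}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\id}{\mathrm{Id}}

\title{The average movement of a reversible Turing machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reversible Turing machine is elementary if it is a composition of machines that never move and machines that never write. Barbieri, Kari, and Salo used the average movement of the head to show that some machines are not elementary. We prove that this is the only obstruction, for tapes of any dimension. Two machines that never write always suffice in such a composition, and one does not. We also show that the machines of average movement zero are exactly the products of two machines of finite order, and we determine the abelianization and the normal subgroups of the group of all reversible machines.
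\end{abstract}

\maketitle

\section{Decomposing reversible Turing machines}

\subsection{Elementary machines and average movement}
Consider Turing machines with $k\ge1$ states, working on a tape indexed by $\Z^d$ over an alphabet of $n\ge2$ symbols. If we allow a machine to read, write, and move within any bounded distance of its head in one step, then a composition of machines is again a machine. The reversible ones form a countable group $\RTM=\RTM(\Z^d,n,k)$, introduced by Barbieri, Kari, and Salo~\cite{BKS16,BKS25} (see Section~\ref{sec:background} for definitions).

Two of its subgroups have a particularly simple description. The \emph{local permutations} $\LP$ are the machines that never move the head, and the \emph{reversible finite-state automata} $\RFA$ are the machines that never change the tape. Together they generate the group $\EL$ of \emph{elementary} machines. Every reversible Turing machine in the classical sense is elementary, since it performs a permutation of symbols and states followed by a move determined by the new state (see~\cite{KO,BKS25}).

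For the general model this fails. The \emph{average movement} $\alpha(T)\in\Q^d$ is the expected displacement of the head in one step of $T$, starting from a uniformly random tape and state. It defines a homomorphism on $\RTM$, which Barbieri, Kari, and Salo used to show that $\RTM$ is not finitely generated and is strictly larger than $\EL$. This leaves the question of whether $\alpha$ is the only obstruction to being elementary. To our knowledge, no answer has appeared, even for $d=1$. We show that it is, and we find the exact number of automata needed:

\begin{theorem}\label{th:elementary}
A machine $T\in\RTM(\Z^d,n,k)$ is elementary if and only if $\alpha(T)\in\frac1k\Z^d$. Moreover,
$$\EL=\LP\cdot\RFA\cdot\LP\cdot\RFA\cdot\LP,\qquad\text{while}\qquad \EL\neq\LP\cdot\RFA\cdot\LP.$$
\end{theorem}

Since $\alpha(T)$ is a finite sum that can be read off from the rule of $T$, it is decidable whether a given reversible machine is elementary. The kernel of $\alpha$ also has a purely algebraic description:

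\begin{theorem}\label{th:torsion}
A machine $T\in\RTM$ satisfies $\alpha(T)=0$ if and only if it is the product of a local permutation and a machine of finite order. In particular, $\ker\alpha$ is the subgroup generated by the elements of finite order, and each of its elements is a product of at most four involutions.
\end{theorem}

This resembles a theorem of Boyle~\cite{Boyle}: after passing to a power of the shift, an inert automorphism of a mixing shift of finite type is a product of two automorphisms of finite order. For Turing machines no such passage is needed. Theorem~\ref{th:torsion} leads to a description of all normal subgroups:

\begin{theorem}\label{th:simple}
The commutator subgroup $D$ of $\RTM(\Z^d,n,k)$ is simple and lies in every nontrivial normal subgroup. Each element of $D$ is a product of two commutators in $\RTM$, and
$$\RTM/D\cong\begin{cases}\Z[\frac1n]^d&\text{if $n$ is even,}\\ \Z[\frac1n]^d\oplus\Z/2&\text{if $n$ is odd.}\end{cases}$$
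\end{theorem}

The closest general results concern topological full groups. The group $\RTM$ is the topological full group of a groupoid built from the action of the lamplighter group $\Z/n\wr\Z^d$ on the tape, and $\alpha$ plays the role of Matui's index map~\cite{Matui}. Nekrashevych~\cite{Nek} proved simplicity of the alternating full group of a minimal groupoid of germs, and Li~\cite{Li} proved Matui's AH conjecture for minimal ample groupoids with comparison. Combined with a homology computation, these theorems offer another route to the qualitative parts of our results. They give no bound on the number of factors. Our proofs are direct and use neither theorem.

\subsection{Guide to the paper}
Section~\ref{sec:background} fixes the model and introduces towers, which are our source of finite subgroups.

In Section~\ref{sec:law}, we replace the average movement by the whole distribution of the movement. This distribution determines a machine up to multiplication on both sides by local permutations. To decompose a machine, it therefore suffices to find a well-behaved machine with the same distribution. A first instance of this proves Theorem~\ref{th:torsion}.

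In Section~\ref{sec:commutator}, we use the resulting factorization to prove Theorem~\ref{th:simple}.

Section~\ref{sec:elementary} is devoted to Theorem~\ref{th:elementary}. The main step is Lemma~\ref{lemma:key}, which realizes by a finite-state automaton any distribution of mean zero that gives positive mass to the origin. Its proof combines a tiling of $\Z^d$ by closed walks with the Rokhlin Lemma.

\section{Background and notation}\label{sec:background}

\subsection{Machines}
Fix $d\ge1$, $n\ge2$, and $k\ge1$. Let $\Sigma=\{0,\dots,n-1\}$ and $Q=\{1,\dots,k\}$, and set
$$\Omega=\Sigma^{\Z^d}\times Q,\qquad \Lambda=\tfrac1k\Z[\tfrac1n].$$
We use the moving tape model, in which the head stays at the origin. For $n\geq2$ it defines the same group as the moving head model~\cite{BKS25}. For $v\in\Z^d$, write $(\sigma^vx)_u=x_{u+v}$ and $\sigma^v(x,q)=(\sigma^vx,q)$.

For a finite set $F\subset\Z^d$, an \emph{$F$-cylinder} is a set $\{(x,q)\colon x|_F=p\}$, where $p\in\Sigma^F$ and $q\in Q$ are fixed. The uniform measure $\mu$ on $\Omega$ gives each $F$-cylinder mass $1/(kn^{|F|})$, so the measure of any clopen set lies in $\Lambda$.

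An \emph{instruction with movement $v$} is a map on an $F$-cylinder of the form
$$(x,q)\mapsto\sigma^v(x',q'),$$
where $q'$ is fixed and $x'$ is obtained from $x$ by writing a fixed pattern on $F$. It maps the cylinder onto an $(F-v)$-cylinder and preserves $\mu$. Its inverse is an instruction with movement $-v$. The vector $v$ is determined by the map on any nonempty open set, because changing $x$ at a distant site $u$ changes the image exactly at $u-v$.

\begin{definition}
A \emph{partial machine} is a bijection $\phi\colon U\to V$ between clopen subsets of $\Omega$ such that $U$ is a finite disjoint union of cylinders, on each of which $\phi$ is an instruction. The movements of these instructions define a locally constant function $s_\phi\colon U\to\Z^d$. The group $\RTM$ consists of the partial machines with $U=V=\Omega$, which we call \emph{machines}.
\end{definition}

By subdividing, we may assume that all the cylinders are $F$-cylinders for one $F$. Partial machines preserve $\mu$. They are closed under inverses, compositions, restrictions to clopen sets, and unions with disjoint domains and disjoint ranges. Movements add under composition:
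\begin{equation}\label{eq:cocycle}
s_{\psi\phi}=s_\psi\circ\phi+s_\phi.
\end{equation}
It follows that the average movement
$$\alpha\colon\RTM\to\Lambda^d,\qquad\alpha(T)=\int s_T\,d\mu,$$
is a homomorphism. In particular, it vanishes on elements of finite order.

A partial machine $\phi$ is \emph{local} if $s_\phi=0$, and $\LP$ is the group of local machines. Each element of $\LP$ permutes the $F$-cylinders for some $F$, leaving the tape outside $F$ unchanged. The group $\RFA$ consists of the machines whose instructions all satisfy $x'=x$, and $\EL=\langle\LP,\RFA\rangle$.

We use the following observation throughout.

\begin{lemma}\label{lemma:comparison}
Let $U,V\subset\Omega$ be clopen.
\begin{enumerate}
\item If $m\in\Lambda$ and $0\le m\le\mu(U)$, then $U$ has a clopen subset of measure $m$.
\item If $\mu(U)=\mu(V)$, then there is a local partial machine $U\to V$, and it extends to an element of $\LP$.
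\item If $\mu(U)=\mu(V)$ and $v\in\Z^d$, then there is a partial machine $U\to V$ with constant movement $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $F$, both $U$ and $V$ are unions of $F$-cylinders, and $m$ is an integer multiple of $1/(kn^{|F|})$. This gives (1). For (2), choose a permutation of the $F$-cylinders taking those in $U$ to those in $V$. For (3), follow $\sigma^v$ by a local partial machine $\sigma^vU\to V$.
\end{proof}

\subsection{Towers}
A \emph{tower} $\CT$ of height $N=kn^j$ consists of a clopen partition $\Omega=U_1\sqcup\dots\sqcup U_N$ into \emph{levels}, together with partial machines $\phi_i\colon U_1\to U_i$, where $\phi_1=\id$. We let $\pi\in\sym(N)$ act on $U_i$ by $\phi_{\pi(i)}\phi_i^{-1}$. This embeds $\sym(N)$ in $\RTM$. We write $\sym(\CT)$ for the image and $\alt(\CT)$ for the image of the alternating group. A conjugate of $\alt(\CT)$ in $\RTM$ is again of this form.

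The $F$-cylinders, with the instructions of movement $0$ between them, form a tower $\CT_F$. Thus $\LP=\bigcup_F\sym(\CT_F)$.

Any tower can be \emph{refined} by a factor $m=n^r$. Using Lemma~\ref{lemma:comparison}, split $U_1$ into clopen sets $V_1,\dots,V_m$ of equal measure, and choose local partial machines $\psi_a\colon V_1\to V_a$ with $\psi_1=\id$. The maps $\phi_i\psi_a$ define a tower $\CT'$ of height $Nm$. An element $\pi\in\sym(\CT)$ acts on the levels of $\CT'$ as $m$ disjoint copies of $\pi$. Hence $\alt(\CT)\subset\alt(\CT')$, and if $m$ is even, then $\sym(\CT)\subset\alt(\CT')$.

\section{The law of a machine}\label{sec:law}

\subsection{Double cosets of the local permutations}
A \emph{law} is a finitely supported probability measure on $\Z^d$ with values in $\Lambda$. The law of a machine $T$ is given by
$$\nu_T(v)=\mu(\{\omega\in\Omega\colon s_T(\omega)=v\}).$$
Its mean is $\alpha(T)$.

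\begin{proposition}\label{prop:cosets}
Every law is the law of some machine. Two machines $S$ and $T$ have the same law if and only if $S\in\LP\cdot T\cdot\LP$.
\end{proposition}

\begin{proof}
Given a law $\nu$, partition $\Omega$ into clopen sets $U_v$ with $\mu(U_v)=\nu(v)$. By Lemma~\ref{lemma:comparison}, each $U_v$ has a partial machine onto itself with constant movement $v$. The union of these maps has law $\nu$.

Suppose that $\nu_S=\nu_T$. For each $v$, choose a local partial machine from $\{s_S=v\}$ onto $\{s_T=v\}$, and let $\lambda\in\LP$ be their union. By~\eqref{eq:cocycle}, we have $s_{T\lambda}=s_S$. Therefore $S(T\lambda)^{-1}$ has movement $0$ everywhere, and so it lies in $\LP$. The converse follows from~\eqref{eq:cocycle} and the invariance of $\mu$.
\end{proof}

\begin{corollary}\label{cor:onto}
The homomorphism $\alpha\colon\RTM\to\Lambda^d$ is surjective.
\end{corollary}

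\begin{proof}
For $m\in\Lambda\cap[0,1]$ and a standard basis vector $e$, the law $m\delta_e+(1-m)\delta_0$ has mean $me$. Such vectors generate $\Lambda^d$.
\end{proof}

\subsection{Machines of average movement zero}
A law of mean zero describes the steps of a closed walk, and a closed walk can be carried out by a machine of finite order. We also keep track of parity, as it is needed in Section~\ref{sec:commutator}.

\begin{proposition}\label{prop:two}
If $\alpha(T)=0$, then $T=\lambda C$, where $\lambda\in\LP$ and $C\in\alt(\CT)$ for some tower $\CT$.
\end{proposition}

\begin{proof}
Choose $N=kn^j$ with $j\geq1$ such that $M=N/n$ satisfies $M\nu_T(v)\in\Z$ for all $v$. Make a list of $M$ vectors in which each $v$ occurs $M\nu_T(v)$ times. Its sum is $M\alpha(T)=0$. Repeat this list $n$ times to obtain $v_1,\dots,v_N$, and set
$$h_i=v_1+\dots+v_{i-1}.$$
Then $h_1=h_{M+1}=h_{N+1}=0$.

Partition $\Omega$ into clopen sets $U_1,\dots,U_N$ of equal measure. Choose partial machines $\phi_i\colon U_1\to U_i$ with constant movement $h_i$, taking $\phi_1=\id$. In the resulting tower $\CT_0$, a permutation $\pi$ has movement $h_{\pi(i)}-h_i$ on $U_i$. Thus each of the two permutations
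$$(1\ 2\ \cdots\ N)\qquad\text{and}\qquad(1\ \cdots\ M)(M+1\ \cdots\ N)$$
has movement $v_i$ on $U_i$ for every $i$, and so both have law $\nu_T$. Their signs are opposite. Let $C_0$ be the even one.

By Proposition~\ref{prop:cosets}, there are $\lambda_1,\lambda_2\in\LP$ such that
$$T=\lambda_1C_0\lambda_2=(\lambda_1\lambda_2)(\lambda_2^{-1}C_0\lambda_2).$$
The second factor lies in a conjugate of $\alt(\CT_0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:torsion}]
Elements of finite order lie in $\ker\alpha$, and local permutations have finite order. Conversely, Proposition~\ref{prop:two} writes any element of $\ker\alpha$ as a product of two elements of finite symmetric groups, the first of them local. Every element of a finite symmetric group is a product of at most two involutions.
\end{proof}

\section{The commutator subgroup}\label{sec:commutator}

\subsection{The sign of a machine}
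When $n$ is odd, there is one more homomorphism. To define it we run machines on finite tori, as in the proof in~\cite{BKS16,BKS25} that $\RTM$ is locally embeddable in finite groups.

Set $\Omega_L=\Sigma^{(\Z/L)^d}\times Q$. Given a machine $T$, choose $F$ such that $T$ is an instruction on each $F$-cylinder. Once $F$ embeds in $(\Z/L)^d$, the same instructions define a map $T_L\colon\Omega_L\to\Omega_L$. Two choices of $F$ give the same map for all large $L$.

For machines $S$ and $T$, the cells read during one step of $T$ followed by one step of $S$ lie in a fixed finite set. Hence $(ST)_L=S_LT_L$ for all large $L$. Taking $S=T^{-1}$ shows that $T_L$ is a permutation for large $L$. Fix a nonprincipal ultrafilter on the positive integers, and let $\sgn(T)\in\{\pm1\}$ be the limit of the sign of $T_L$ along it. Then $\sgn$ is a homomorphism.

\begin{lemma}\label{lemma:sign}
Assume that $n$ is odd. For any tower $\CT$, the restriction of $\sgn$ to $\sym(\CT)$ is the usual sign.
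\end{lemma}

\begin{proof}
Let $\CT$ have height $N=kn^j$. For large $L$, its levels define a partition of $\Omega_L$ into $N$ sets of size $n^{L^d-j}$, and the maps $\phi_i$ induce bijections between these sets. Thus $\pi\in\sym(\CT)$ acts on $\Omega_L$ as $n^{L^d-j}$ disjoint copies of $\pi$. This number of copies is odd.
\end{proof}

\subsection{The abelianization}
Set
$$K=\begin{cases}\ker\alpha&\text{if $n$ is even,}\\ \ker\alpha\cap\ker\sgn&\text{if $n$ is odd.}\end{cases}$$
Note that $\alt(\CT)\subset K$ for every tower $\CT$.

\begin{proposition}\label{prop:commutator}
Every element of $K$ lies in $\alt(\CT_1)\cdot\alt(\CT_2)$ for some towers $\CT_1$ and $\CT_2$. The group $K$ equals the commutator subgroup $D$ of $\RTM$, and each of its elements is a product of two commutators.
\end{proposition}

\begin{proof}
Let $T\in K$. Write $T=\lambda C$ as in Proposition~\ref{prop:two}, with $\lambda\in\sym(\CT_F)$ for some $F$. If $n$ is even, then $\lambda$ becomes an even permutation once $\CT_F$ is refined by a factor $n$. If $n$ is odd, then $\sgn(\lambda)=\sgn(T)\sgn(C)=1$, and so $\lambda\in\alt(\CT_F)$ by Lemma~\ref{lemma:sign}. This proves the first statement.

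Every even permutation of a finite set is a commutator in the symmetric group of that set (see Ore~\cite{Ore}). Hence $T$ is a product of two commutators, and $K\subset D$. Since $\RTM/K$ is abelian, we also have $D\subset K$.
\end{proof}

\subsection{Simplicity}
We follow the strategy used by Hartman, Kra, and Schmieding~\cite{HKS} for stabilized inert automorphisms of a full shift. One shows that a normal subgroup meets a locally finite simple subgroup, and then passes to the other subgroups appearing in a two-term factorization. For the first step we take a commutator with a single local permutation, as Salo does with gate lattices in~\cite{Salo}.

\begin{proposition}\label{prop:normal}
Any nontrivial subgroup $H\subset\RTM$ that is normalized by $D$ contains $D$.
\end{proposition}

\begin{proof}
Let $\id\neq g\in H$. Choose a cylinder $U$ such that $gU\cap U=\emptyset$ and $s_g$ is constant on $U$. Let $\theta\in\LP$ cyclically permute three subcylinders of $U$ and fix all other points. Then $\theta\in D$, and so
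$$h=g\theta g^{-1}\theta^{-1}\in H.$$
The machine $g\theta g^{-1}$ is supported in $gU$. It is local by~\eqref{eq:cocycle}, since $s_g$ is constant on $U$. Thus $h$ is a local machine of order $3$, and it lies in $\alt(\CT_F)$ for all large $F$.

For large $F$, the group $\alt(\CT_F)$ is simple, and $H\cap\alt(\CT_F)$ is a nontrivial normal subgroup of it. Therefore $H$ contains $\alt(\CT_F)$ for all large $F$. In particular, $H$ contains every local machine of order $3$.

Now let $\CT$ be any tower, and let $\CT'$ be a refinement of it by the factor $n^3\geq8$. The $3$-cycle of $\CT'$ that permutes the levels $V_1,V_2,V_3\subset U_1$ is local, because the maps $\psi_a$ are local. So it lies in $H$. Hence $H\cap\alt(\CT')$ is a nontrivial normal subgroup of the simple group $\alt(\CT')$, and
$$\alt(\CT)\subset\alt(\CT')\subset H.$$
By Proposition~\ref{prop:commutator}, it follows that $D\subset H$.
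\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Proposition~\ref{prop:normal} shows that $D$ is simple and lies in every nontrivial normal subgroup. The bound of two commutators is part of Proposition~\ref{prop:commutator}.

If $n$ is even, then $\RTM/D\cong\Lambda^d\cong\Z[\frac1n]^d$ by Corollary~\ref{cor:onto}. If $n$ is odd, then a transposition of two cylinders in $\LP$ has average movement $0$ and sign $-1$. Thus $(\alpha,\sgn)$ maps $\RTM$ onto $\Lambda^d\times\{\pm1\}$, with kernel $D$.
\end{proof}

The abelianization distinguishes many of these groups.

\begin{corollary}\label{cor:distinguish}
Let $n,n'\geq2$. If $\RTM(\Z^d,n,k)\cong\RTM(\Z^{d'},n',k')$, then $d=d'$, and $n$ and $n'$ have the same prime divisors.
\end{corollary}

\begin{proof}
Modulo torsion, the abelianization of the first group is $\Z[\frac1n]^d$. This group has rank $d$, and it is divisible by a prime $p$ exactly when $p$ divides $n$.
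\end{proof}

\section{Elementary machines}\label{sec:elementary}

\subsection{The average movement of an automaton}
For an automaton, the average movement can be computed on the constant tape $\mathbf 0$. The resulting integrality is the obstruction found in~\cite{BKS16,BKS25}. We include a proof because we need the exact formula.

\begin{lemma}\label{lemma:flux}
If $\rho\in\RFA$, then $k\,\alpha(\rho)=\sum_{q\in Q}s_\rho(\mathbf 0,q)$. In particular, $\alpha(\EL)\subset\frac1k\Z^d$.
\end{lemma}

\begin{proof}
For a fixed tape $x$, define a map $\pi_x$ on $\Z^d\times Q$ by
$$\pi_x(u,q)=\bigl(u+s_\rho(\sigma^ux,q),\,q'\bigr),$$
where $q'$ is the state of $\rho(\sigma^ux,q)$. Since $\rho$ does not change the tape, $\pi_x$ is a bijection, with inverse given by the same formula for $\rho^{-1}$.

Suppose that $x$ vanishes outside a cube $B$ of side $L$. Then $\pi_x$ and $\pi_{\mathbf 0}$ agree outside a finite set, and so they map that set onto the same set. Summing first coordinates over it gives
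$$\sum_{u\in\Z^d}\sum_{q\in Q}\bigl(s_\rho(\sigma^ux,q)-s_\rho(\mathbf 0,q)\bigr)=0.$$
Now average over all choices of $x|_B$. Let $F$ be a finite set such that $s_\rho$ is constant on $F$-cylinders. A site $u$ with $u+F\subset B$ contributes $k\,\alpha(\rho)-\sum_qs_\rho(\mathbf 0,q)$. A site with $(u+F)\cap B=\emptyset$ contributes $0$. The other $O(L^{d-1})$ sites contribute bounded amounts. Dividing by $L^d$ and letting $L\to\infty$ proves the formula.

The last statement follows because $\alpha$ vanishes on $\LP$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:elementary}}
By Proposition~\ref{prop:cosets}, what remains is to realize suitable laws by automata. The main tool is:

\begin{lemma}\label{lemma:key}
If $\nu$ is a law of mean zero with $\nu(0)>0$, then $\nu=\nu_\rho$ for some $\rho\in\RFA$.
\end{lemma}

We prove this in Section~\ref{sec:key}, after deducing the theorem from it.

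\begin{proof}[Proof of Theorem~\ref{th:elementary}]
By Lemma~\ref{lemma:flux}, elementary machines have average movement in $\frac1k\Z^d$. Conversely, suppose that $\alpha(T)=w/k$ with $w\in\Z^d$, and let $v$ be any value taken by $s_T$.

We first find $\rho_0\in\RFA$ with $\alpha(\rho_0)=w/k$ such that $s_{\rho_0}$ takes the value $v$. Let $\beta\in\RFA$ act as $\sigma^w$ in state $1$ and as the identity in all other states, so that $\alpha(\beta)=w/k$. If $v=w$, take $\rho_0=\beta$. Otherwise, choose a cylinder $Z$ with state $1$ such that $Z\cap\sigma^{v-w}Z=\emptyset$. Let $\tau\in\RFA$ be the involution that exchanges these two sets by $\sigma^{\pm(v-w)}$ and fixes all other points. Then $\rho_0=\beta\tau$ has average movement $w/k$, and it has movement $v$ on $Z$.

By Lemma~\ref{lemma:comparison}, some $\lambda\in\LP$ maps a nonempty clopen subset $Z'$ of $\{s_{\rho_0}=v\}$ into $\{s_T=v\}$. The machine $S=T\lambda\rho_0^{-1}$ satisfies $\alpha(S)=0$, and it has movement $0$ on $\rho_0(Z')$. By Lemma~\ref{lemma:key} and Proposition~\ref{prop:cosets}, we can write $S=\lambda_1\rho\lambda_2$ with $\lambda_1,\lambda_2\in\LP$ and $\rho\in\RFA$. Thus
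$$T=\lambda_1\,\rho\,\lambda_2\,\rho_0\,\lambda^{-1}.$$
This proves the characterization of $\EL$ and the displayed equality.

To see that one automaton is not enough, choose $M=n^j>k$ and a standard basis vector $e$. By Proposition~\ref{prop:cosets}, some machine $T$ has law
$$\frac{M-1}{M}\,\delta_e+\frac1M\,\delta_{-(M-1)e}.$$
The mean is zero, so $T$ is elementary. If $T$ were in $\LP\cdot\RFA\cdot\LP$, then some $\rho\in\RFA$ would have this law. As $\mu$ has full support, $s_\rho$ would take only the values $e$ and $-(M-1)e$. Let $b$ be the number of states $q$ with $s_\rho(\mathbf 0,q)=-(M-1)e$. Lemma~\ref{lemma:flux} gives $(k-b)-b(M-1)=0$, that is, $k=bM$. This is impossible because $0<k<M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:key}}\label{sec:key}

\subsubsection{Closed walks}
Let $V$ be the support of $\nu$ with the origin removed. We may assume that $V\neq\emptyset$, as otherwise $\rho=\id$ works. Consider the monoid
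$$\CM=\Bigl\{h\in\Z_{\ge0}^V\colon\sum_{v\in V}h_vv=0\Bigr\}.$$
For any nonnegative vector $h$ indexed by $V$, write $|h|=\sum_vh_v$.

Call a nonzero $h\in\CM$ \emph{irreducible} if it is not a sum of two nonzero elements of $\CM$. Every element of $\CM$ is a sum of irreducible ones. Distinct irreducible elements are incomparable in the coordinatewise order, so by Dickson's Lemma they form a finite set $\mathcal H$. Call $h\in\mathcal H$ a \emph{circuit} if its support is minimal among the supports of nonzero elements of $\CM$.

For each $h\in\mathcal H$, fix a closed walk
$$0=p_0,\ p_1,\ \dots,\ p_{|h|}=0$$
in $\Z^d$ that uses each step $v\in V$ exactly $h_v$ times. Since $h$ is irreducible, the points $p_0,\dots,p_{|h|-1}$ are distinct. Let $P_h$ denote the set of these points.

\begin{lemma}\label{lemma:tile}
If $h$ is a circuit, then $\Z^d$ is a disjoint union of translates of $P_h$.
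\end{lemma}

\begin{proof}
Let $V_h$ be the support of $h$, and let $0\neq c\in\Q^{V_h}$ satisfy $\sum_vc_vv=0$. After changing its sign, we may assume that $c$ has a positive entry. Take $t>0$ maximal such that $h-tc\ge0$. Then $h-tc$ is a nonnegative rational relation with strictly smaller support than $h$, and so it vanishes. Thus every rational relation among the vectors in $V_h$ is a multiple of $h$. Since $h$ is irreducible, its entries have greatest common divisor $1$. Hence every integer relation is an integer multiple of $h$.

Consequently, the subgroup $A\subset\Z^d$ generated by $V_h$ admits a homomorphism to $\Z/|h|$ sending every $v\in V_h$ to $1$. This homomorphism sends $p_i$ to $i$, so $P_h$ is a set of coset representatives for its kernel. Therefore translates of $P_h$ tile $A$, and hence they tile each coset of $A$ in $\Z^d$.
\end{proof}

For a cube $B\subset\Z^d$, let $t_h(B)$ be the largest number of pairwise disjoint translates of $P_h$ contained in $B$. There are constants $\eta_h>0$ such that, as the side of $B$ tends to infinity,
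\begin{equation}\label{eq:packing}
t_h(B)\ge\bigl(\eta_h-o(1)\bigr)\frac{|B|}{|h|}.
\end{equation}
Indeed, if $P_h$ fits in a cube of side $\ell$, we may take $\eta_h=|h|/\ell^d$. For circuits, Lemma~\ref{lemma:tile} allows us to take $\eta_h=1$, and we do so.

\subsubsection{Decomposing the law}
Circuits waste no space, but writing $\nu$ in terms of circuits alone may require coefficients outside $\Lambda$. The mass at the origin leaves room to correct this.

\begin{lemma}\label{lemma:weights}
There are nonnegative numbers $y_h\in\Lambda$, for $h\in\mathcal H$, such that
$$\nu|_V=\sum_{h\in\mathcal H}y_hh\qquad\text{and}\qquad\sum_{h\in\mathcal H}\frac{y_h|h|}{\eta_h}<1.$$
\end{lemma}

\begin{proof}
The vector $\nu|_V$ is a nonnegative rational relation among the elements of $V$. The support of any nonzero relation of this kind contains the support of a circuit. Subtracting the largest possible multiple of that circuit leaves a nonnegative relation with smaller support. By induction, $\nu|_V=\sum_hx_hh$, where the sum runs over circuits and the $x_h$ are nonnegative rationals.

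Since $\Lambda$ is dense in $\mathbb R$, we can choose $y'_h\in\Lambda\cap[0,x_h]$ so close to $x_h$ that the remainder $r=\nu|_V-\sum_hy'_hh$ satisfies
$$|r|<\nu(0)\min_{h\in\mathcal H}\eta_h.$$
The vector $r$ is a nonnegative relation with entries in $\Lambda$, so $kn^jr\in\CM$ for some $j$. Hence $r=\sum_{h\in\mathcal H}y''_hh$ with nonnegative $y''_h\in\Lambda$.

Set $y_h=y'_h+y''_h$, where $y'_h=0$ if $h$ is not a circuit. Then
$$\sum_{h\in\mathcal H}\frac{y_h|h|}{\eta_h}\le\bigl(1-\nu(0)\bigr)+\frac{|r|}{\min_h\eta_h}<1.\qedhere$$
\end{proof}

\subsubsection{Building the automaton}
The shift action on $(\Omega,\mu)$ is free almost everywhere. The Rokhlin Lemma for $\Z^d$-actions~\cite{KW} therefore provides, for each cube $B$ and each $\varepsilon>0$, a measurable set $W_0$ whose translates $\sigma^uW_0$, $u\in B$, are pairwise disjoint and have total measure greater than $1-\varepsilon$.

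The same statement holds with a clopen set $W$ in place of $W_0$. To see this, approximate $W_0$ in measure by a clopen set $W_1$, and set
$$W=W_1\setminus\bigcup_{0\neq u\in B-B}\sigma^uW_1.$$
Its translates by $B$ are pairwise disjoint, and $\mu(W)\to\mu(W_0)$ as the approximation improves.

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
Take $y_h$ as in Lemma~\ref{lemma:weights}. By~\eqref{eq:packing}, there are a cube $B$ and $\varepsilon>0$ such that all $t_h(B)$ are positive and
$$\sum_{h\in\mathcal H}\frac{y_h}{t_h(B)}<\frac{1-\varepsilon}{|B|}.$$
Choose a clopen set $W$ as above for this $B$ and $\varepsilon$, so that $\mu(W)>(1-\varepsilon)/|B|$. By Lemma~\ref{lemma:comparison} and the density of $\Lambda$, there are pairwise disjoint clopen sets $W_h\subset W$ with $\mu(W_h)\ge y_h/t_h(B)$.

For each $h$, choose a set $A_h\subset\Z^d$ of $t_h(B)$ points such that the translates $a+P_h$, $a\in A_h$, are pairwise disjoint subsets of $B$. We have $y_h\le t_h(B)\mu(W_h)$, and both $y_h$ and $\mu(W_h)$ lie in $\Lambda$. Thus we can choose clopen sets $Z_{h,a}\subset W_h$, possibly empty, with
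$$\sum_{a\in A_h}\mu(Z_{h,a})=y_h.$$
The sets $\sigma^{a+p}Z_{h,a}$, for $h\in\mathcal H$, $a\in A_h$, and $p\in P_h$, are pairwise disjoint. Indeed, $\sigma^{a+p}Z_{h,a}$ lies in $\sigma^{a+p}W_h$ with $a+p\in B$, and distinct triples $(h,a,p)$ give distinct pairs $(h,a+p)$.

Let $p_0,\dots,p_{|h|}$ be the walk chosen for $h$. Define $\rho$ to be $\sigma^{p_{i+1}-p_i}$ on $\sigma^{a+p_i}Z_{h,a}$ for $0\le i<|h|$, and to be the identity outside all of these sets. For each $h$ and $a$, the map $\rho$ cyclically permutes the sets $\sigma^{a+p_i}Z_{h,a}$. It is therefore a machine, and since it never changes the tape, it lies in $\RFA$.

For $v\in V$, the walk for $h$ uses the step $v$ exactly $h_v$ times. Hence
$$\nu_\rho(v)=\sum_{h\in\mathcal H}\sum_{a\in A_h}h_v\,\mu(Z_{h,a})=\sum_{h\in\mathcal H}y_hh_v=\nu(v).$$
At all remaining points the movement is $0$, and so $\nu_\rho=\nu$.
\end{proof}

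Theorem~\ref{th:elementary} gives the optimal number of automata, but we have not determined the optimal number of factors in our other two decompositions.

\begin{question}
Is every machine of average movement zero a product of three involutions? Is every element of $D$ a single commutator?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKS16}
S.~Barbieri, J.~Kari, and V.~Salo.
The group of reversible Turing machines.
In \emph{Cellular Automata and Discrete Complex Systems}, Lecture Notes in Comput. Sci. 9664 (2016), 49--62.

\bibitem{BKS25}
S.~Barbieri, J.~Kari, and V.~Salo.
The group of reversible Turing machines: subgroups, generators, and computability.
\emph{Forum Math. Sigma} 13 (2025), e176.

\bibitem{Boyle}
M.~Boyle.
Eventual extensions of finite codes.
\emph{Proc. Amer. Math. Soc.} 104 (1988), 965--972.

\bibitem{HKS}
Y.~Hartman, B.~Kra, and S.~Schmieding.
The stabilized automorphism group of a subshift.
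\emph{Int. Math. Res. Not.} (2022); arXiv:2001.09530.

\bibitem{KO}
J.~Kari and N.~Ollinger.
Periodicity and immortality in reversible computing.
In \emph{Mathematical Foundations of Computer Science 2008}, Lecture Notes in Comput. Sci. 5162 (2008), 419--430.

\bibitem{KW}
Y.~Katznelson and B.~Weiss.
Commuting measure-preserving transformations.
\emph{Israel J. Math.} 12 (1972), 161--173.

\bibitem{Li}
X.~Li.
Ample groupoids, topological full groups, algebraic K-theory spectra and infinite loop spaces.
\emph{Forum Math. Pi} 13 (2025).

\bibitem{Matui}
H.~Matui.
Homology and topological full groups of \'etale groupoids on totally disconnected spaces.
\emph{Proc. London Math. Soc.} 104 (2012), 27--56.

\bibitem{Nek}
V.~Nekrashevych.
Simple groups of dynamical origin.
\emph{Ergodic Theory Dynam. Systems} 39 (2019), 707--732.

\bibitem{Ore}
O.~Ore.
Some remarks on commutators.
\emph{Proc. Amer. Math. Soc.} 2 (1951), 307--314.

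\bibitem{Salo}
V.~Salo.
Gate lattices and the stabilized automorphism group.
arXiv:2204.00415.

\end{thebibliography}

\end{document}
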